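\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathcal Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}

\begin{document}
\title[The smooth Cauchy problems]{The smooth Cauchy problems for Einstein metrics and parallel spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a smooth generalized Killing spinor to be the restriction of a parallel spinor to a hypersurface: the formal solution of the Einstein equation in the normal direction must converge in the sense of distributions. The same condition settles the smooth Cauchy problem for Riemannian Einstein metrics. On an analytic manifold of positive scalar curvature every generalized Killing spinor satisfies it. In each dimension $n\ge3$ this is false for zero and for negative scalar curvature.
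\end{abstract}
\maketitle

\section{Introduction}

Ammann, Moroianu and Moroianu \cite{amm} proved that analytic generalized Killing spinors extend to parallel spinors in one dimension more, and that smooth ones in general do not. Analyticity is not necessary either, since a parallel spinor can be restricted to any smooth hypersurface. The purpose of this paper is to decide exactly which smooth data extend. As in \cite{amm}, the metric is constructed first and the spinor afterwards.

Throughout, $M$ is a connected manifold of dimension $n\ge2$, and all objects are $C^\infty$ unless another regularity is stated. Manifolds have no boundary, so an ambient metric lives on both sides of $M$. The one-sided problem, studied for hyperk\"ahler $4$-manifolds in \cite{fls}, is not treated here.

\subsection*{Einstein metrics with smooth initial data}
Let $(M,g)$ be a hypersurface with unit normal $\nu$ in a Riemannian manifold $(\Z,g^\Z)$ with $\Ric^\Z=\lambda g^\Z$. Its Weingarten tensor $W=-\n^\Z\nu$ satisfies the constraints
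\begin{equation}\label{con}
\dv W=d\tr W,\qquad \Scal^g+\tr(W^2)-(\tr W)^2=(n-1)\lambda .
\end{equation}
Koiso \cite{ko} showed that every analytic solution $(g,W)$ of \eqref{con} arises in this way. For smooth data the ambient metric is unique near $M$ \cite{ah,biq}, but it need not exist \cite{br,amm}. This leaves the following question.
\begin{quote}\em
(Q1): Which smooth solutions of \eqref{con} are induced by an embedding in an Einstein manifold?
\end{quote}

In the coordinates given by the normal geodesics one has $g^\Z=dt^2+g_t$, and the tangential part of the Einstein equation reads
\begin{equation}\label{ev}
\ddot g_t=2\Ric^{g_t}+\dot g_tg_t^{-1}\dot g_t-\tfrac12\tr(g_t^{-1}\dot g_t)\,\dot g_t-2\lambda g_t .
\end{equation}
For any smooth data, this equation determines a unique formal power series
\[
G=\sum_{k\ge0}G_kt^k,\qquad G_0=g,\quad G_1=-2g(W\cdot,\cdot),
\]
which we call the \emph{formal solution}. Each $G_k$ is a symmetric $2$-tensor on $M$, computed from $g$ and $W$ by differentiation and algebraic operations. We say that $G$ \emph{converges weakly} if, for every compactly supported symmetric $2$-tensor $\phi$, the numerical series
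\[
\sum_{k\ge0}t^k\int_M\langle G_k,\phi\rangle\,dv^g
\]
has a positive radius of convergence. The radius may depend on $\phi$. Our answer to (Q1) is that the embedding exists if and only if $G$ converges weakly (Theorem \ref{ein}).

The linear model for this statement is Laplace's equation with Cauchy data $(u,0)$. Its formal solution $\sum(-\Delta)^ku\,t^{2k}/(2k)!$ converges exactly when $u$ is analytic, by the theorem on elliptic iterates of Kotake and Narasimhan \cite{kn}. Necessary conditions of analytic type for nonlinear Cauchy problems were found by M\'etivier \cite{me}. In our problem, convergence does not force the data to be analytic. Moreover, weak convergence only produces distributions, which cannot be substituted in \eqref{ev}. The main step is therefore a regularity theorem for formal series (Proposition \ref{reg}).

\subsection*{Which generalized Killing spinors extend}
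Suppose that $(M,g)$ is spin. A non-zero spinor $\psi$ is a \emph{generalized Killing spinor} if
\begin{equation}\label{gks}
\n_X\psi=\tfrac12W(X)\cdot\psi,\qquad X\in TM,
\end{equation}
for a symmetric endomorphism field $W$. Then $|\psi|$ is constant, $W$ is determined by $\psi$, and \eqref{con} holds with $\lambda=0$ \cite[proof of Cor.~3.1]{amm}. We say that $\psi$ \emph{extends} if $M$ embeds isometrically as a hypersurface in a spin manifold with a parallel spinor whose restriction is $\psi$.
\begin{quote}\em
(Q2): Which smooth generalized Killing spinors extend?
\end{quote}

Two general sufficient conditions are known. B\"ar, Gauduchon and Moroianu \cite[Thm.~8.1]{bgm} treated the case where $W$ is a Codazzi tensor. The case where $g$ and $W$ are analytic is \cite[Thm.~1.1]{amm}; it was preceded by results in low dimensions \cite{hi,cs,br}. The analytic theorem has since been carried over to Killing spinors and indefinite metrics \cite{csd} and applied to spaces of solutions of \eqref{gks} \cite{fl}. The Lorentzian analogue is hyperbolic and is solvable for smooth data \cite{li}. Our main result answers (Q2) with no additional hypothesis.

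\begin{theorem}\label{main}
Let $\psi$ be a generalized Killing spinor on a smooth Riemannian spin manifold $(M,g)$, and let $G$ be the formal solution for $(g,W)$ with $\lambda=0$. Then $\psi$ extends if and only if $G$ converges weakly.

In that case $G$ converges in the $C^\infty$ topology near $\{0\}\times M\subset\R\times M$. Its sum $g_t$ gives the unique germ of a metric of the form $dt^2+g_t$, with $g_0=g$, which carries a parallel spinor restricting to $\psi$.
\end{theorem}

Both known cases are instances of this criterion. For analytic data $G$ converges by the Cauchy--Kowalewskaya theorem, and in the Codazzi case it is the polynomial $g((\Id-tW)^2\cdot,\cdot)$. Weak convergence cannot be replaced by convergence at every point of $M$ (Example \ref{ptw}).

\subsection*{Analytic metrics and counterexamples}
If $g$ is analytic, one may ask whether the analyticity of $W$ in \cite[Thm.~1.1]{amm} is really needed.

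\begin{theorem}\label{ana}
Let $\psi$ be a smooth generalized Killing spinor on an analytic Riemannian spin manifold $(M^n,g)$.
\begin{enumerate}[\rm(a)]
\item If $\tr(W)\Id-W$ is definite at every point, then $\psi$ and $W$ are analytic and $\psi$ extends. This is always the case when $\Scal^g>0$.
\item If $W$ has rank at least $3$ at every point, then $\psi$ extends if and only if $W$ is analytic.
\end{enumerate}
\end{theorem}

For instance, every generalized Killing spinor on an Einstein or homogeneous manifold of positive scalar curvature extends. For $n=3$, part (a) is due to Bryant \cite[\S3.2]{br}, in the language of coclosed coframings; we prove it in all dimensions. Part (b) rests on the classical rigidity argument of Beez and Killing. The sign condition in (a) is optimal:

\begin{theorem}\label{cex}
For every $n\ge3$ and every $c\le0$ there is an analytic $n$-dimensional spin manifold of constant scalar curvature $c$ with a smooth generalized Killing spinor which does not extend. For $c<0$ the manifold can be taken compact and locally homogeneous, and the spinor such that its restriction to no non-empty open set extends.
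\end{theorem}

The earlier counterexamples \cite{br,amm} rely on the analyticity of hypersurfaces of constant mean curvature, and those of \cite{amm} have non-analytic metrics. Ours are obtained by fixing an analytic metric on a circle or line bundle over a surface and bending the surface in $\R^3$.

\section{The smooth Cauchy problem for Einstein metrics}

For a metric $g^\Z=dt^2+g_t$ put $\nu=\pa_t$, $h=\dot g_t$ and $\tau=\tr_{g_t}h$. By the curvature formulas of \cite[\S4]{bgm}, the tangential part of $\Ric^\Z=\lambda g^\Z$ is \eqref{ev}, while its mixed and normal parts are
\begin{align}
\dv^{g_t}h&=d\tau,\label{mom}\\
\dot\tau&=-\tfrac12|h|_{g_t}^2-2\lambda.\label{ray}
\end{align}
We first recall a fact from \cite[\S2]{amm}.

\begin{lemma}\label{formal}
If $(g,W)$ satisfies \eqref{con}, then the formal solution also satisfies \eqref{mom} and \eqref{ray}.
\end{lemma}
\begin{proof}
The formal tensor $E=\Ric^\Z-\lambda g^\Z$ has no tangential part. Its other components $a=E(\nu,\nu)$ and $b=E(\nu,\cdot)|_{TM}$ vanish at $t=0$, by \eqref{con} and the contracted Gauss and Codazzi equations. The Bianchi identity $\dv E=\frac12d\tr E$ expresses $\pa_ta$ and $\pa_tb$ linearly in terms of $a$, $b$ and their derivatives along $M$. So if $(a,b)$ is divisible by $t^k$ with $k\ge1$, it is divisible by $t^{k+1}$.
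\end{proof}

\begin{theorem}\label{ein}
Let $(g,W)$ be a smooth solution of \eqref{con} on $M$, with formal solution $G$. The following statements are equivalent.
\begin{enumerate}[\rm(i)]
\item $(M,g)$ embeds isometrically, with Weingarten tensor $W$, as a hypersurface in a manifold with $\Ric^\Z=\lambda g^\Z$.
\item Every point of $M$ has a neighborhood for which {\rm(i)} holds.
\item Every point has a neighborhood $V$ and a number $r>0$ such that, for all $\ell$, $\sup_kr^k\|G_k\|_{C^\ell(V)}<\infty$.
\item $G$ converges weakly.
\end{enumerate}
If they hold, every ambient metric as in {\rm(i)} equals $dt^2+\sum G_kt^k$ near $M$.
\end{theorem}

The difficult implication is (iv)$\Rightarrow$(ii). We will show that $h=\pa_tG$ solves a small perturbation of Laplace's equation in the variables $(t,x)$. This allows us to trade derivatives in $t$, which are controlled by hypothesis, for derivatives in $x$.

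\subsection*{Seminorms on formal series}
Fix an integer $m\ge1$ and put $s=m+n+4$. In this subsection and the next, $C$ denotes constants depending only on $n$ and $m$. Let $B_\rho\subset\R^n$ be the ball of radius $\rho$ centered at $0$, and let $\Delta=\sum_a\pa_a^2$. For $j\in\mathbb Z$, let $H^j(B_\rho)$ be the space of restrictions of elements of $H^j(\R^n)$, with the quotient norm. We use the multiplication theorem \cite[Thm.~8.3.1]{ho}: the product is continuous $H^{j_1}\times H^{j_2}\to H^j$ on $\R^n$ if
\begin{equation}\label{mult}
j_1+j_2\ge0,\qquad j\le\min(j_1,j_2),\qquad j<j_1+j_2-n/2 .
\end{equation}
Taking extensions, the same holds on every ball, with the same constant.

For $u\in C^\infty(\bar B_1)$ and $k\ge0$ we use weighted norms of Nagumo type,
\[
[u]_{j,k}=\sup_{0<\delta\le1/2}\delta^k\|u\|_{H^j(B_{1-\delta})}.
\]
Let $U=\sum U_kt^k$ be a formal series with scalar or matrix coefficients in $C^\infty(\bar B_1)$. Given an integer $N\ge0$ and $\theta\in[0,1]$, define
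\[
|U|_j=\sum_{k=0}^N\theta^k[U_k]_{j,k},\qquad
\|U\|_\sigma=\sum_{i=0}^{\sigma+m}|\pa_t^iU|_{\sigma-i}.
\]
These seminorms are finite and depend continuously on $\theta$. None of the constants below depends on $N$ or $\theta$. The weak size of $U$ is measured by the possibly infinite quantity
\[
D(U)=\sum_{k\ge0}2^k\|U_k\|_{H^{1-m}(B_1)}+\sum_{k\le2(s+m)}\|U_k\|_{H^s(B_1)} .
\]

\begin{lemma}\label{norms}
For $\sigma\in\{s-2,s-1,s\}$ one has
\begin{enumerate}[\rm(a)]
\item $\|UV\|_\sigma\le C\|U\|_\sigma\|V\|_\sigma$;
\item each of $\|U\|_{\sigma-1}$, $\|\pa_tU\|_{\sigma-1}$, $\|\pa_aU\|_{\sigma-1}$ is at most $C\|U\|_\sigma$;
\item $\|U\|_s\le[U_0]_{s,0}+2\|\pa_tU\|_s$;
\item $\|U\|_s\le C\|(\pa_t^2+\Delta)U\|_{s-2}+CD(U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The weights $\theta^k\delta^k$ are multiplicative in $k$, so \eqref{mult} implies $|UV|_j\le C|U|_{j_1}|V|_{j_2}$. If $i_1+i_2=i\le\sigma+m$, then $j_1=\sigma-i_1$, $j_2=\sigma-i_2$ and $j=\sigma-i$ satisfy \eqref{mult}, because $\sigma\ge m$ and $\sigma>n/2$. Now apply the Leibniz rule to $\pa_t^i(UV)$.

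(b) This is immediate from the definitions.

(c) We have $\|U\|_s=|U|_s+\|\pa_tU\|_{s-1}$. Since $U_k=(\pa_tU)_{k-1}/k$ and $\theta,\delta\le1$, we also have $|U|_s\le[U_0]_{s,0}+|\pa_tU|_s$.

(d) Cutting off a fundamental solution of $\Delta$ gives $K\in L^1$ and $\chi\in C^\infty$, both compactly supported in $B_1$, such that $\Delta K+\chi$ is the Dirac mass at $0$. For $0<\e\le1$ let $K_\e=\e^{2-n}K(\cdot/\e)$ and $\chi_\e=\e^{-n}\chi(\cdot/\e)$. Since $|\hat K(\xi)|\le C(1+|\xi|)^{-2}$ and $\hat\chi$ decays rapidly,
\[
|\hat K_\e(\xi)|\le C(1+|\xi|)^{-2},\qquad|\hat\chi_\e(\xi)|\le C\e^{-s-m}(1+|\xi|)^{-s-m}.
\]
If $\rho+\e<1$, then $u=K_\e*\Delta u+\chi_\e*u$ on $B_\rho$. The right-hand side only involves the restrictions of $\Delta u$ and $u$ to $B_{\rho+\e}$, so each may be replaced by an arbitrary extension. Hence, for $2-m\le j\le s$,
\[
\|u\|_{H^j(B_\rho)}\le C\|\Delta u\|_{H^{j-2}(B_{\rho+\e})}+C\e^{-s-m}\|u\|_{H^{1-m}(B_1)}.
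\]
Let $k\ge s+m$, and take $\rho=1-\delta$ and $\e=\delta/(k+1)$. Then $\delta^k\le e(\delta-\e)^k$ and $\delta^k\e^{-s-m}\le(k+1)^{s+m}$, so
\begin{equation}\label{ell}
[u]_{j,k}\le C[\Delta u]_{j-2,k}+C(k+1)^{s+m}\|u\|_{H^{1-m}(B_1)}.
\end{equation}
For $0\le i\le s+m-2$, apply \eqref{ell} with $j=s-i$ to the coefficients $\frac{(k+i)!}{k!}U_{k+i}$ of $\pa_t^iU$ with $k\ge s+m$. The last terms in \eqref{ell} add up to at most $CD(U)$, since $2^k$ dominates any polynomial in $k$. The coefficients with $k<s+m$ are bounded by the second sum in $D(U)$. Writing $\Delta=(\pa_t^2+\Delta)-\pa_t^2$, we obtain
\[
|\pa_t^iU|_{s-i}\le C\|(\pa_t^2+\Delta)U\|_{s-2}+C|\pa_t^{i+2}U|_{s-i-2}+CD(U).
\]
For $i=s+m-1$ and $i=s+m$ we have $s-i\le1-m$, so $|\pa_t^iU|_{s-i}\le CD(U)$ directly. Descending induction on $i$ gives (d).
\end{proof}

\subsection*{From weak to strong convergence}

\begin{prop}\label{reg}
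There is $\eta_0>0$, depending only on $n$ and $m$, with the following property. Let $G=I+\gamma$ be a formal series of symmetric matrices with coefficients in $C^\infty(\bar B_1)$ and with $G_0$ positive definite. Suppose that $G$ solves \eqref{ev}, \eqref{mom} and \eqref{ray}, and that
\[
\eta:=D(\pa_t\gamma)+\|\gamma_0\|_{H^s(B_1)}+|\lambda|\le\eta_0 .
\]
Then $\sum_k2^{-k}\|\gamma_k\|_{H^s(B_{1/2})}\le1$.
\end{prop}
\begin{proof}
Put $h=\pa_t\gamma$ and $X=\|\gamma\|_s+\|h\|_s$. We claim that there are $\e_0\in(0,1)$ and $C_0$, depending only on $n$ and $m$, such that
\begin{equation}\label{boot}
X\le\e_0\quad\Longrightarrow\quad X\le C_0(\eta+X^2).
\end{equation}
We use Lemma \ref{norms}(a),(b) freely, and we sum over repeated indices. The identity $G^{-1}=I-G^{-1}\gamma$ gives $\|G^{-1}\|_s\le C+C\|G^{-1}\|_sX$. As $\|G^{-1}\|_s$ is finite, it is at most $C$ if $\e_0$ is small enough.

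We first estimate the trace of $h$. Equation \eqref{ray} contains no derivative in $x$, so $\|\dot\tau\|_s\le C(\eta+X^2)$. Since $[\tau_0]_{s,0}\le C\eta$, Lemma \ref{norms}(c) gives the same bound for $\|\tau\|_s$. From $h_{cc}=\tau+\tr(G^{-1}\gamma h)$ we get
\begin{equation}\label{trace}
\|\tau\|_s+\|h_{cc}\|_s\le C(\eta+X^2).
\end{equation}

Next, \eqref{mom} says that $\pa_ch_{bc}-\pa_b\tau$ is a sum of terms of the types $\gamma\,\pa h$ and $h\,\pa\gamma$, with coefficients polynomial in $G^{-1}$. Here $\pa$ stands for a derivative in $x$. Therefore
\begin{equation}\label{diver}
\|\pa_ch_{bc}\|_{s-1}\le C(\eta+X^2).
\end{equation}

Finally, the coordinate expression of the Ricci tensor turns \eqref{ev} into
\[
(\pa_t^2+\Delta)\gamma_{ab}=\pa_a\pa_c\gamma_{bc}+\pa_b\pa_c\gamma_{ac}-\pa_a\pa_b\gamma_{cc}-2\lambda G_{ab}+Q_{ab},
\]
where $Q$ is a sum of terms of the types $\gamma\,\pa^2\gamma$, $\pa\gamma\,\pa\gamma$ and $hh$, again with coefficients polynomial in $G^{-1}$. Differentiating in $t$ gives
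\[
(\pa_t^2+\Delta)h_{ab}=\pa_a\pa_ch_{bc}+\pa_b\pa_ch_{ac}-\pa_a\pa_bh_{cc}-2\lambda h_{ab}+\pa_tQ_{ab}.
\]
Apart from entries of $G^{-1}$, each term of $\pa_tQ$ has at least two factors. Each of these is a derivative of order at most $2$, in $(t,x)$, of $\gamma$ or $h$. Thus $\|\pa_tQ\|_{s-2}\le CX^2$. Together with \eqref{trace} and \eqref{diver}, this yields
\[
\|(\pa_t^2+\Delta)h\|_{s-2}\le C(\eta+X^2).
\]
Lemma \ref{norms}(d) now bounds $\|h\|_s$, and Lemma \ref{norms}(c) then bounds $\|\gamma\|_s$. This proves \eqref{boot}.

Decrease $\e_0$ so that $C_0\e_0\le1/4$. At $\theta=0$ the quantity $X$ only involves $\gamma_0$ and the $h_k$ with $k\le s+m$, so $X\le C\eta$ there. Choose $\eta_0$ so that this is at most $\e_0/2$ and $C_0\eta_0\le\e_0/4$. By \eqref{boot}, $X$ takes no value in $(\e_0/2,\e_0]$. For fixed $N$ it is continuous in $\theta$, so $X\le\e_0/2$ at $\theta=1$. Taking $\delta=1/2$ in $[\gamma_k]_{s,k}$ and letting $N\to\infty$ finishes the proof.
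\end{proof}

\subsection*{Proof of Theorem \ref{ein}}
We use the theorem of DeTurck and Kazdan \cite[Thm.~5.2]{dk}: an Einstein metric of class $C^2$ in dimension at least $3$ is analytic in harmonic coordinates. The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are clear.

\subsubsection*{{\rm(ii)}$\Rightarrow${\rm(iii)}}
Let $F$ be the embedding of a neighborhood of $p\in M$. In an analytic chart of $\Z$, the map $(t,q,v)\mapsto\exp_q(tv)$ extends holomorphically to a complex neighborhood of $(0,F(p),\nu(p))$. Hence $\Phi(t,x)=\exp_{F(x)}(t\nu(x))$ is smooth in $(t,x)$ and holomorphic in $t$, for $t$ in a fixed disc and $x$ near $p$. After shrinking the disc and the neighborhood, the same holds for
\[
(g_t)_{ab}=g^\Z_{\alpha\beta}(\Phi)\,\pa_a\Phi^\alpha\pa_b\Phi^\beta .
\]
For real $t$ we have $\Phi^*g^\Z=dt^2+g_t$. So $g_t$ solves \eqref{ev}, and its Taylor series in $t$ is $G$. Cauchy's inequalities, applied to $g_t$ and its derivatives in $x$, give (iii). This also proves the last assertion of the theorem.

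\subsubsection*{{\rm(iii)}$\Rightarrow${\rm(i)}}
Cover $M$ by open sets $V$ such that, on some $(-r,r)\times V$, the series $G$ converges in $C^\infty$ to a positive definite $g_t$. Let $\Z$ be the union of these products, with the metric $g^\Z=dt^2+g_t$. The components of $\Ric^\Z-\lambda g^\Z$ are analytic in $t$, and their Taylor series vanish by Lemma \ref{formal}. So $g^\Z$ is Einstein.

\subsubsection*{{\rm(iv)}$\Rightarrow${\rm(ii)}}
Choose coordinates centered at $p$ with $g_{ab}(0)=\delta_{ab}$, and a relatively compact coordinate ball $B$ around $0$. Consider the Fr\'echet space of smooth symmetric matrix functions supported in $\bar B$. By (iv) it is the union of the closed, convex, symmetric sets
\[
\Big\{\phi:\ \Big|\int(G_k)_{ab}\phi_{ab}\,dx\Big|\le A^{k+1}\text{ for all }k\Big\},\qquad A=1,2,\dots
\]
By Baire's theorem one of them is a neighborhood of $0$. So there are $m\ge1$ and $A$ such that $\|G_k\|_{H^{1-m}(B)}\le A^{k+1}$ for all $k$.

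For small $r>0$, the series $\tilde G(t,x)=G(rt,rx)$ is defined on $\bar B_1$ and solves \eqref{ev}, \eqref{mom} and \eqref{ray} with $r^2\lambda$ in place of $\lambda$. Rescaling test functions gives
\[
\|\tilde G_k\|_{H^{1-m}(B_1)}\le r^{k-m-n}A^{k+1}.
\]
Since the coefficients are smooth, $\tilde G_0-I$ and each fixed $\tilde G_k$ with $k\ge1$ tend to $0$ in $C^\infty(\bar B_1)$ as $r\to0$. Use the displayed bound for $k>m+n$, and smoothness for the finitely many remaining terms of $\eta$. It follows that $\eta\to0$ as $r\to0$, so Proposition \ref{reg} applies for small $r$.

Because $H^s\subset C^4$, the series $G$ therefore converges in $C^4$ near $(0,p)$. As in the preceding step, its sum defines an Einstein metric $dt^2+g_t$, which so far is only of class $C^4$.

In harmonic coordinates this metric is analytic, and the change of coordinates is of class $C^4$ \cite[\S1]{dk}. We thus obtain a $C^4$ isometric embedding $F$ of a neighborhood of $p$ in an analytic Einstein manifold, with Weingarten tensor $W$. It satisfies
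\begin{equation}\label{imm}
g^{ab}\big(\n_a\n_bF^\alpha+\Gamma^\alpha_{\beta\mu}(F)\,\pa_aF^\beta\pa_bF^\mu\big)=\tr(W)\,\nu^\alpha,
\end{equation}
where $\Gamma$ denotes the ambient Christoffel symbols and $\nu$ is an analytic function of $(F,dF)$. Since $g$ and $\tr W$ are smooth, Schauder estimates show that $F$ is smooth. This proves (ii).\qed

\section{Parallel spinors on the Ricci-flat extension}

Let $M$ be an oriented hypersurface in a spin manifold $\Z$. We identify $\Sigma M$ with $\Sigma\Z|_M$ for even $n$, and with $\Sigma^+\Z|_M$ for odd $n$. The spinorial Gauss formula \cite{bgm} then reads
\begin{equation}\label{sg}
\n^\Z_X\Psi=\n_X\Psi-\tfrac12W(X)\cdot\Psi,\qquad X\in TM.
\end{equation}
The next result is a version of the local part of \cite[Thm.~3.2]{amm} in which the hypersurface need not be analytic. We follow the idea of that proof, but use analyticity only along the normal geodesics.

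\begin{prop}\label{par}
Let $\Z\subset\R\times M$ be an open set which meets each line $\R\times\{x\}$ in an interval containing $0$. Let $g^\Z=dt^2+g_t$ be a smooth Ricci-flat metric on $\Z$, with the spin structure induced from $M$. If $\psi$ satisfies \eqref{gks}, where $W$ is the Weingarten tensor of $\{0\}\times M$, then $\psi$ is the restriction of a parallel spinor on $\Z$.
\end{prop}
\begin{proof}
Define $\Psi$ by $\n^\Z_\nu\Psi=0$ and $\Psi|_M=\psi$. For a vector field $X$ on $M$, extended independently of $t$, put $A(X)=\n^\Z_X\Psi$. By \eqref{sg}, $A=0$ at $t=0$. Since $[\nu,X]=0$,
\begin{equation}\label{A1}
\n^\Z_\nu(A(X))=R^\Z(\nu,X)\Psi .
\end{equation}
Let $\{e_i\}$ be a local orthonormal frame of $\nu^\perp$. The Clifford contraction of the spin curvature is a multiple of the Ricci tensor, so it vanishes. This gives
\begin{equation}\label{A2}
R^\Z(\nu,X)\Psi=\nu\cdot\sum_ie_i\cdot R^\Z(e_i,X)\Psi .
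\end{equation}
Suppose that $A$ is divisible by $t^k$, with $k\ge1$. For $X,Y$ tangent to $M$, the same is then true of
\[
R^\Z(Y,X)\Psi=\n^\Z_Y(A(X))-\n^\Z_X(A(Y))-A([Y,X]).
\]
By \eqref{A1} and \eqref{A2}, $A$ is divisible by $t^{k+1}$. So $A$ vanishes to infinite order along $M$.

Each curve $t\mapsto(t,x)$ is a geodesic of $g^\Z$, and $g^\Z$ is analytic in harmonic coordinates. Along this geodesic $X$ is a Jacobi field and $\Psi$ is parallel. In a parallel frame the right-hand side of \eqref{A1} is thus analytic in $t$, and so is $A(X)$. Hence $A=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\psi$ extends. The ambient metric carries a parallel spinor, so it is Ricci-flat. By \eqref{sg} and the injectivity of $X\mapsto X\cdot\psi$, the Weingarten tensor of $M$ is $W$. Theorem \ref{ein} then gives the convergence of $G$ and the uniqueness of the metric.

Conversely, suppose that $G$ converges weakly. Since $(g,W)$ satisfies \eqref{con} with $\lambda=0$, Theorem \ref{ein} provides a Ricci-flat metric $dt^2+g_t$ near $\{0\}\times M$. Proposition \ref{par} provides the parallel spinor.
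\end{proof}

\subsection*{The case of an analytic metric}
We use Morrey's theorem \cite{mo} that smooth solutions of analytic nonlinear elliptic systems are analytic.

\begin{proof}[Proof of Theorem \ref{ana}]
(a) Normalize $|\psi|=1$ and put $T=\tr(W)\Id-W$. If $\Scal^g>0$, then \eqref{con} gives $\tr(W^2)<(\tr W)^2$. Every eigenvalue of $W$ is then smaller than $\tr W$ in absolute value, so $T$ is definite.

Assume from now on that $T$ is definite. Differentiating \eqref{gks} gives
\[
\big((\n_XW)Y-(\n_YW)X\big)\cdot\psi=2R(X,Y)\psi+\tfrac12\big(WX\cdot WY-WY\cdot WX\big)\cdot\psi .
\]
Take the real scalar product with $e_k\cdot\psi$. This expresses $\n_iW_{jk}-\n_jW_{ik}$ as an analytic function of $(x,\psi,W)$. Write $\equiv$ for equality modulo analytic functions of $(x,\psi,W,\n W)$. Using this relation twice, together with \eqref{gks}, the Ricci identity and the symmetry of $W$, we find
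\[
\n_i\n_jW_{kl}\equiv\n_i\n_kW_{jl}\equiv\n_k\n_iW_{lj}\equiv\n_k\n_lW_{ij}.
\]
Differentiating $(\tr W)^2-\tr(W^2)=\Scal^g$ twice gives $T^{ij}\n_k\n_lW_{ij}\equiv0$. Consequently
\[
T^{ij}\n_i\n_jW\equiv0,\qquad T^{ij}\n_i\n_j\psi\equiv0,
\]
where the second equation follows from \eqref{gks}. This is an analytic quasilinear system for $(\psi,W)$, and its principal symbol is scalar and definite. So $\psi$ and $W$ are analytic, and $\psi$ extends by \cite[Thm.~1.1]{amm}.

(b) If $W$ is analytic, apply \cite[Thm.~1.1]{amm} again. Conversely, let $F$ be an embedding which extends $\psi$, written in analytic charts of $M$ and $\Z$. Let $w$ be the matrix of $g(W\cdot,\cdot)$. The Gauss equation expresses $q(w)_{ijkl}=w_{ik}w_{jl}-w_{il}w_{jk}$ as an analytic function of $(x,F,dF)$.

The map $q$ is an immersion at every symmetric matrix of rank at least $3$. To see this, we may assume that $w=\operatorname{diag}(w_1,\dots,w_n)$ with $w_1w_2w_3\ne0$. A matrix $v$ in the kernel of $dq_w$ satisfies $w_iv_{jk}=0$ and $w_iv_{jj}+w_jv_{ii}=0$ for distinct $i,j,k$, and these equations force $v=0$.

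So $q$ has an analytic local left inverse, and $\tr W$ is locally an analytic function of $(x,F,dF)$. Then \eqref{imm} is an analytic elliptic system for $F$. Hence $F$ is analytic, and so is $W$.
\end{proof}

\section{Generalized Killing spinors which do not extend}

In dimension $3$, generalized Killing spinors correspond to orthonormal frames of divergence-free vector fields \cite{br,ms}. The frames used below are modeled on those which the Gibbons--Hawking ansatz \cite{gh} induces over a level surface of its potential. For a plane in $\R^3$ and constant $f$, one recovers invariant spinors on the Heisenberg group, as in \cite{ar,fl}.

\subsection{Spinors from surfaces in $\R^3$}
Let $(S,g_S)$ be a connected oriented analytic surface with Gauss curvature $K_S$, and let $J$ be the rotation by $\pi/2$. Let $f\not\equiv0$ be an analytic function on $S$. Let $P\to S$ be an analytic principal bundle whose fiber is $\R$ or a circle, with an analytic connection form $\vartheta$ such that $d\vartheta=2f\operatorname{vol}_S$. We give $P$ the metric $g_S+\vartheta^2$, and we denote by $\xi$ the vertical Killing field with $\vartheta(\xi)=1$.

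Identify vector fields $X,Y$ on $S$ with their horizontal lifts, and orient $P$ so that $\xi\times X=JX$. Koszul's formula gives
\begin{equation}\label{kos}
\n_XY=\n^S_XY-fX\times Y,\qquad\n_X\xi=\n_\xi X=fJX,\qquad\n_\xi\xi=0.
\end{equation}

Let $F=(F^1,F^2,F^3)$ be a smooth isometric immersion of $S$ in $\R^3$. It is enough that $F$ be defined on the universal cover and that $dF$ descend to $S$. Let $N$ be its unit normal, and define the symmetric tensor $B$ by $dN=dF\circ B$. Then $\n^S_X\n F^a=-N^aBX$ and $X(N^a)=g_S(BX,\n F^a)$. The vector fields
\[
E_a=J\n F^a+N^a\xi,\qquad a=1,2,3,
\]
form an orthonormal frame of $P$, which we may assume positively oriented. From \eqref{kos} we obtain $\n_VE_a=W(V)\times E_a$ for all $V\in TP$, where $W$ is the symmetric tensor
\begin{equation}\label{W}
W(X)=BX-fX,\qquad W(\xi)=f\xi .
\end{equation}

Let $(M,g)$ be the product of $P$ with a flat torus $T^{n-3}$, and extend $W$ by zero. Complete $(E_a)$ by a parallel orthonormal frame of the torus, and choose the spin structure to which this frame lifts. Put $\omega=E_1\cdot E_2\cdot E_3$. A spinor $\psi$ with constant components satisfies
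\[
\n_V\psi=\tfrac12\sum_{a<b}g(\n_VE_a,E_b)\,E_a\cdot E_b\cdot\psi=-\tfrac12W(V)\cdot\omega\cdot\psi .
\]
Since $\omega^2=1$, we can take for $\psi$ an eigenspinor of $\omega$. It is then a generalized Killing spinor with tensor $\pm W$; the sign will play no role. By \eqref{con} and $\det B=K_S$,
\begin{equation}\label{scal}
\Scal^g=2K_S-2f^2 .
\end{equation}
The metric $g$ is analytic and does not depend on $F$.

\begin{prop}\label{bend}
The spinor $\psi$ extends near a point $p\in M$ if and only if $B$ is analytic near the projection of $p$ to $S$.
\end{prop}
\begin{proof}
If $B$ is analytic then so is $W$, and \cite[Thm.~1.1]{amm} applies. Conversely, suppose that $\psi$ extends near $p$. By Theorem \ref{main}, the ambient metric is $dt^2+\sum G_kt^k$. The flow of $\xi$ preserves $g$ and $W$, hence every $G_k$. So $\xi$ is a Killing field of $g^\Z$, and it is therefore analytic on $\Z$.

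The analytic function $u=g^\Z(\xi,\xi)-1$ vanishes on $M$. It is not identically zero near $p$, because $\pa_tu=\mp2f$ along $M$. By a theorem of Malgrange \cite[Ch.~VI, Prop.~3.11]{ma}, a smooth hypersurface contained in the zero set of a non-zero analytic function is analytic. So $g$ and $W$ are analytic near $p$ for the analytic structure which $M$ inherits from $\Z$. This structure agrees with the given one, since an isometry between analytic Riemannian manifolds is analytic. By \eqref{W}, $B$ is analytic.
\end{proof}

\subsection{Compact examples}\label{cpt}
We prove Theorem \ref{cex} for $c<0$. Let $S$ be the flat torus $\R^2/(2\pi\mathbb Z)^2$ and let $f=\sqrt{-c/2}$. For $P$ we take the quotient of the Heisenberg group which is a circle bundle over $S$ with fibers of length $8\pi^2f$ and $d\vartheta=2f\,dx\wedge dy$. Then $M$ is compact and locally homogeneous, and $\Scal^g=c$ by \eqref{scal}.

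For a smooth $2\pi$-periodic function $\varphi$, put
\[
F(x,y)=\Big(\int_0^x\cos\varphi,\ \int_0^x\sin\varphi,\ y\Big).
\]
This is an isometric immersion with periodic differential, and $B=\pm\varphi'\,dx\otimes\pa_x$. By Proposition \ref{bend}, the corresponding spinor extends exactly near the points where $\varphi$ is analytic. It remains to choose $\varphi$ nowhere analytic.

\subsection{A scalar-flat example}
We now prove Theorem \ref{cex} for $c=0$. Let $\rho$ solve $\rho''=-x^2\rho$ with $\rho(0)=1$ and $\rho'(0)=0$. On a small rectangle $S$ around $0\in\R^2$ take
\[
g_S=dx^2+\rho(x)^2dy^2,\qquad f=x,\qquad P=S\times\R .
\]
Then $K_S=x^2$, so $\Scal^g=0$ by \eqref{scal}. By Proposition \ref{bend} and Bonnet's theorem on surfaces, it suffices to prove the following.

\begin{lemma}
Near $0$, the Gauss and Codazzi equations of $g_S$ have a smooth solution $B$ which is not analytic at $0$.
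\end{lemma}
\begin{proof}
In the frame $(\pa_x,\rho^{-1}\pa_y)$ we look for
\[
B=\begin{pmatrix}a&xb\\xb&x^2(1+b^2)/a\end{pmatrix}.
\]
Then $\det B=x^2$, which is the Gauss equation. The Codazzi equations follow from
\[
\pa_ya=\rho\,(1+x\pa_x)b+2x\rho'b,\qquad
\pa_yb=(2+x\pa_x)\frac{\rho(1+b^2)}{a}-\frac{\rho'}{x}\,a .
\]
Since $\rho'/x$ is analytic, this is a system $\pa_yU=\Theta(x,U,x\pa_xU)$ for $U=(a,b)$, with $\Theta$ holomorphic near $(0,(1,0),0)$. Let $U^0$ be its analytic solution near the origin with $U^0(x,0)=(1,0)$. For $x>0$ we will construct a second solution $U$ with $U(x,0)=(1+e^{-1/x},0)$.

Let $x_0>0$ be small and substitute $x=x_0e^z$, so that $x\pa_x=\pa_z$. For complex $|z|<1$ we have $\operatorname{Re}e^{-z}>1/6$. Hence
\[
\kappa(z)=\exp\Big(\frac1{6x_0}-\frac{e^{-z}}{x_0}\Big)
\]
satisfies $|\kappa|\le1$ on this disc. With a complex parameter $\zeta$, consider the problem
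\[
\pa_yV=\Theta(x_0e^z,V,\pa_zV),\qquad V|_{y=0}=(1+\zeta\kappa(z),0).
\]
Its data are holomorphic and bounded on polydiscs, with radii and bounds independent of $x_0$. The method of majorants therefore gives $r,C>0$, independent of $x_0$, and a holomorphic solution with $|V|\le C$ for $|z|,|y|,|\zeta|<r$.

For $\zeta=0$ this solution is $U^0(x_0e^z,y)$. For $\zeta=e^{-1/(6x_0)}$, which is less than $r$ when $x_0$ is small, it is a solution $U(x_0e^z,y)$ with the desired initial value. The Schwarz lemma in $\zeta$ gives
\[
|U-U^0|(x_0e^z,y)\le2Cr^{-1}e^{-1/(6x_0)},\qquad|z|,|y|<r .
\]
By uniqueness, these local solutions patch to a real solution $U$ for small $x>0$ and $|y|<r$. By Cauchy's inequalities, all derivatives of $U-U^0$ tend to $0$ as $x\to0^+$, uniformly for $|y|\le r/2$. Setting $U=U^0$ for $x\le0$ thus gives a smooth solution near the origin. It is not analytic there, since $a(x,0)$ is not.
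\end{proof}

\subsection{Pointwise convergence}
Suppose that $\sum G_k(p)t^k$ has a positive radius of convergence at every $p\in M$. The closed sets $\{p:|G_k(p)|\le A^{k+1}\text{ for all }k\}$, $A\in\mathbb N$, then cover $M$. By Baire's theorem and Theorem \ref{main}, $\psi$ extends over a dense open subset of $M$. It need not extend over all of $M$.

\begin{example}\label{ptw}
In Subsection \ref{cpt} take $\varphi(x)=\exp(-1/\sin^2(x/2))$, extended by $0$ on $2\pi\mathbb Z$. Where $x\notin2\pi\mathbb Z$ the data are analytic, so the series converges. Where $x\in2\pi\mathbb Z$ the data have the same infinite jet as the analytic data given by $\varphi=0$. The $G_k(p)$ depend only on this jet, so the series converges there as well. Nevertheless $\psi$ does not extend, by Proposition \ref{bend}.
\end{example}

We do not know whether a uniform lower bound on the pointwise radius is enough.

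\begin{question}
Suppose that the radius of convergence of $\sum G_k(p)t^k$ is bounded below by a positive constant independent of $p$. Does $G$ converge weakly?
\end{question}

\begin{thebibliography}{99}
\bibitem{amm} B. Ammann, A. Moroianu, S. Moroianu, \emph{The Cauchy problems for Einstein metrics and parallel spinors}, Comm. Math. Phys. \textbf{320} (2013), 173--198; arXiv:1106.2066.
\bibitem{ah} M. T. Anderson, M. Herzlich, \emph{Unique continuation results for Ricci curvature and applications}, J. Geom. Phys. \textbf{58} (2008), 179--207.
\bibitem{ar} D. Artacho, \emph{Generalised Killing spinors on three-dimensional Lie groups}, arXiv:2401.04548.
\bibitem{bgm} C. B\"ar, P. Gauduchon, A. Moroianu, \emph{Generalized cylinders in semi-Riemannian and spin geometry}, Math. Z. \textbf{249} (2005), 545--580.
\bibitem{biq} O. Biquard, \emph{Continuation unique \`a partir de l'infini conforme pour les m\'etriques d'Einstein}, Math. Res. Lett. \textbf{15} (2008), 1091--1099.
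\bibitem{br} R. L. Bryant, \emph{Nonembedding and nonextension results in special holonomy}, in: The many facets of geometry, Oxford Univ. Press, 2010, 346--367; arXiv:1205.7023.
\bibitem{cs} D. Conti, S. Salamon, \emph{Generalized Killing spinors in dimension 5}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5319--5343.
\bibitem{csd} D. Conti, R. Segnan Dalmasso, \emph{Killing spinors and hypersurfaces}, arXiv:2111.13202.
\bibitem{dk} D. DeTurck, J. Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 249--260.
\bibitem{fls} J. Fine, J. D. Lotay, M. Singer, \emph{The space of hyperk\"ahler metrics on a 4-manifold with boundary}, arXiv:1603.08170.
\bibitem{fl} S. Forster, M.-A. Lawn, \emph{Generalised Killing spinors and Euclidean hypersurfaces}, arXiv:2611.06766.
\bibitem{gh} G. W. Gibbons, S. W. Hawking, \emph{Gravitational multi-instantons}, Phys. Lett. B \textbf{78} (1978), 430--432.
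\bibitem{hi} N. Hitchin, \emph{Stable forms and special metrics}, Contemp. Math. \textbf{288} (2001), 70--89.
\bibitem{ho} L. H\"ormander, \emph{Lectures on nonlinear hyperbolic differential equations}, Springer, 1997.
\bibitem{ko} N. Koiso, \emph{Hypersurfaces of Einstein manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 433--443.
\bibitem{kn} T. Kotake, M. S. Narasimhan, \emph{Regularity theorems for fractional powers of a linear elliptic operator}, Bull. Soc. Math. France \textbf{90} (1962), 449--471.
\bibitem{li} A. Lischewski, \emph{The Cauchy problem for parallel spinors as first-order symmetric hyperbolic system}, arXiv:1503.04946.
\bibitem{ma} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford Univ. Press, 1966.
\bibitem{me} G. M\'etivier, \emph{Remarks on the well-posedness of the nonlinear Cauchy problem}, arXiv:math/0611441.
\bibitem{ms} A. Moroianu, U. Semmelmann, \emph{Generalized Killing spinors and Lagrangian graphs}, arXiv:1405.0838.
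\bibitem{mo} C. B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I}, Amer. J. Math. \textbf{80} (1958), 198--218.
\end{thebibliography}
\end{document}
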